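# A short proof of polynomial Fourier decay for Patterson–Sullivan measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khalil proved that the Patterson–Sullivan measure of any Zariski dense convex cocompact group of isometries of $\mathbb H^{d+1}$ has polynomial Fourier decay. The known proofs in this generality rest on the $L^2$-flattening theorem, and hence on the Balog–Szemerédi–Gowers lemma and Hochman's inverse theorem for entropy. We give an elementary proof in which these tools are replaced by the parallelogram law and an induction on cubes. The exponent obtained is polynomial in a single non-concentration constant.

## 1. Introduction

Let $d\ge1$, and let $\Gamma$ be a discrete, Zariski dense, convex cocompact group of isometries of $\mathbb H^{d+1}$. Let $\Lambda\subset S^d$ be its limit set and $\delta$ its critical exponent. The Patterson–Sullivan measure $\mu$ is the probability measure on $\Lambda$ satisfying
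$$\int f\,d\mu=\int f(\gamma x)\,|\gamma'(x)|^\delta\,d\mu(x)\qquad(\gamma\in\Gamma).\tag{1}$$

**Theorem.** *There is $\kappa>0$ with the following property. Let $\varphi\in C^2(S^d;\mathbb R)$ and $\psi\in C^1(S^d)$ satisfy*
$$\|\varphi\|_{C^2}+\|\psi\|_{C^1}\le A,\qquad |\nabla\varphi|\ge a>0\ \text{ on }\Lambda\cap\operatorname{supp}\psi .$$
*Then, for all $\lambda\neq0$,*
$$\Big|\int e^{2\pi i\lambda\varphi}\,\psi\,d\mu\Big|\le C(A,a,\mu)\,|\lambda|^{-\kappa}.$$

This is [K1, Theorem 1.1], where the gradient bound is assumed on all of $\Lambda$.

### Previous results

Bourgain and Dyatlov [BD] proved the case $d=1$, with $\kappa$ depending only on $\delta$. Li, Naud and Pan [LNP] treated Schottky groups for $d=2$. Both proofs use discretized sum-product theorems.

The general case is due to Khalil [K1], and also appears in work of Baker, Khalil and Sahlsten [BKS]. Its main input is the $L^2$-flattening theorem of [K2], obtained earlier on the line by Rossi and Shmerkin [RS]. The proof in [K2] uses the asymmetric Balog–Szemerédi–Gowers lemma and Hochman's inverse theorem in $\mathbb R^d$ [Ho].

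Recently, Lequen and Sahlsten [LS] gave an elementary proof of decay of $\hat\mu$ for $d=1$ and $\delta>1/2$. Their exponent is explicit, and much better than ours in that range. They note that their method does not seem to work below $1/2$.

### What is new

We give an elementary proof for every $d$ and every $\delta$. Beyond basic hyperbolic geometry, the only result we quote is Sullivan's classical estimate [Su, Theorem 7]:
$$\mu(B(z,s))\asymp s^\delta\qquad(z\in\Lambda,\ 0<s\le1).\tag{2}$$

There are two simplifications.

1. All additive combinatorics is replaced by a Bessel-type inequality, Proposition 2, proved from scratch in about a page. It also implies the flattening theorem in the form quoted in [K1].
2. This inequality tolerates variable amplitudes, so linearizing the phase creates no error terms. The deduction of the Theorem uses (1) once, at the single scale $|\lambda|^{-1/3}$. It needs no flow boxes, holonomies or symbolic coding.

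As in [K1], the exponent depends only on the dimension and on the non-concentration of the measure. We obtain $\kappa=c_d\sigma^6$, where $\sigma$ is the constant in (3) below for the Euclidean model of $\mu$.

### Borrowed ideas

The overall plan is that of [K1, BKS], with roots in Kaufman's work [Ka]: average over the dynamics, then show that the resulting frequencies are separated. As in [K1], we separate frequencies by comparing their lengths. Counting poles by means of $\gamma\mapsto\gamma^{-1}$ comes from [BD].

Gaining a constant at each scale from strict convexity is Dolgopyat's method [Do], as adapted to fractal uncertainty principles in [DJ, BLT]. Those papers require the frequency set to be non-degenerate at every scale, whereas ours is arbitrary. The "slopes" of Section 2 are Hajłasz gradients [Ha]. Non-concentration of $\mu$ near hyperplanes is known (see [DFSU]), and we include a short proof.

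### Conventions

Balls are open and hyperplanes are affine. Let $0<\sigma\le1/2$. A compactly supported probability measure $\nu$ on $\mathbb R^d$ is **$\sigma$-spread** if
$$\nu\{y\in B(z,s):\operatorname{dist}(y,H)\ge\sigma s\}\ \ge\ \sigma\,\nu(B(z,s))\tag{3}$$
for all $z\in\operatorname{supp}\nu$, all $0<s\le1$ and all hyperplanes $H$. The uniform affine non-concentration condition of [K1, BKS] implies (3) for small $\sigma$.

In Sections 2 and 3, $\nu$ is any $\sigma$-spread measure and $X$ is its support. We write $\|\cdot\|$ for the norm of $L^2(\nu)$, and $e_\xi(x)=e^{i\langle\xi,x\rangle}$.

## 2. A Bessel-type inequality

Call a Borel function $h\ge0$ a *slope* of a Borel function $g:X\to\mathbb C$ if
$$|g(x)-g(y)|\le|x-y|\,(h(x)+h(y))\qquad(x,y\in X).$$
Define the class of waves with frequency $\xi$ and bandwidth $R$ by
$$W(\xi,R)=\{g\,e_\xi:\ \|g\|\le1,\ g\text{ has a slope }h\text{ with }\|h\|\le R\}.$$
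If $h$ is a slope of $g$, then $h+|\zeta||g|$ is a slope of $ge_\zeta$. Hence
$$W(\xi,R)\subset W(\xi',R+|\xi-\xi'|).\tag{4}$$

We first show that waves with distant frequencies cannot be almost parallel. Put $\beta=3^{-d/2}\sigma^{3/2}/16$ and $\theta=\beta^2/8$.

**Lemma 1.** *Let $R\ge1$ and $|\xi_1-\xi_2|\ge4R/\beta$. If $f_j\in W(\xi_j,R)$ for $j=1,2$, then $\|f_1+f_2\|\le2(1-\theta)$.*

*Proof.* Write $f_j=g_je_{\xi_j}$, with slopes $h_j$ as in the definition. Put
$$\zeta=\xi_1-\xi_2,\qquad s=1/|\zeta|,\qquad u=g_1e_\zeta-g_2,\qquad w=|u|+2s(h_1+h_2).$$
Then $|u|=|f_1-f_2|$, so $\|w\|\le\|f_1-f_2\|+\beta$.

Let $B$ be a ball of radius $s$ centred in $X$. For $x,y\in B\cap X$, the identity
$$g_1(x)\big(e_\zeta(x)-e_\zeta(y)\big)=u(x)-u(y)+g_2(x)-g_2(y)-e_\zeta(y)\big(g_1(x)-g_1(y)\big)$$
gives
$$|f_1(x)|\,|e_\zeta(x)-e_\zeta(y)|\le w(x)+w(y).\tag{5}$$
Since $|\langle\zeta,x-y\rangle|\le2$, we have $|e_\zeta(x)-e_\zeta(y)|\ge\frac12|\langle\zeta,x-y\rangle|$. For fixed $x$, apply (3) with $H=x+\zeta^\perp$. It shows that this is at least $\sigma/2$ on a set of $y\in B$ of measure at least $\sigma\nu(B)$. Squaring (5) and integrating over $B\times B$ therefore gives
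$$\frac{\sigma^3}{4}\int_B|f_1|^2\,d\nu\le4\int_Bw^2\,d\nu .$$

Sum over the balls centred at a maximal $s$-separated subset of $X$. They cover $X$ with multiplicity at most $3^d$, so
$$4\beta\|f_1\|\le\|w\|\le\|f_1-f_2\|+\beta .$$
If $\|f_1\|\le1/2$, then $\|f_1+f_2\|\le3/2$ and we are done. Otherwise $\|f_1-f_2\|\ge\beta$, and the parallelogram law gives $\|f_1+f_2\|^2\le4-\beta^2\le4(1-\theta)^2$. ∎

**Proposition 2.** *For each $0<\varepsilon<1$ there are $q,C\ge1$, depending only on $d,\sigma,\varepsilon$, with the following property. Let $R,T\ge1$, and let $f_j\in W(\xi_j,R)$ be a finite family with $|\xi_j|\le TR$. Suppose that each set of diameter at most $R$ contains $\xi_j$ for at most $m$ indices $j$. Then*
$$\sum_j\Big|\int f_jF\,d\nu\Big|^q\le C\,m\,T^\varepsilon\,\|F\|^q\qquad(F\in L^2(\nu)).$$

*Proof.* Assume $\|F\|=1$, and set
$$N=(9\sqrt d/\beta)^d,\qquad L=\lceil(N+1)^{1/\varepsilon}\rceil\ge4,\qquad q=d\,\theta^{-1}\log L.\tag{6}$$
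For a half-open cube $Q\subset\mathbb R^d$ with centre $\xi_Q$, put
$$W(Q)=W(\xi_Q,2\operatorname{diam}Q),\qquad M(Q)=\sup_{f\in W(Q)}\Big|\int fF\,d\nu\Big|\le1 .$$
Let $Q$ have diameter $D\ge L$. Cut it into $L^d$ equal cubes, its *children*, of diameter $D'=D/L$. By (4), each child $Q'$ satisfies
$$W(Q')\subset W(\xi_Q,2D'+D/2)\subset W(\xi_Q,D).\tag{7}$$
In particular, $M(Q')\le M(Q)$.

Suppose that the centres of two children $Q_1,Q_2$ are at least $8D'/\beta$ apart. If $f\in W(Q_1)$ and $\tilde f\in W(Q_2)$, then
$$\frac{f+\tilde f}{2(1-\theta)}\in W(Q).$$
Indeed, the norm condition is Lemma 1. The slope condition follows from (7), because slopes add and $2(1-\theta)\ge1$. We may multiply $f$ and $\tilde f$ by unimodular constants to make their integrals against $F$ nonnegative. Taking suprema gives
$$M(Q_1)+M(Q_2)\le2(1-\theta)M(Q).$$

Thus the children with $M(Q')>(1-\theta)M(Q)$ have centres within $8D'/\beta$ of each other. These centres lie on a grid of mesh $D'/\sqrt d$, so there are at most $N$ of them. By (6),
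$$\sum_{Q'}M(Q')^q\le\big(N+L^d(1-\theta)^q\big)M(Q)^q\le(N+1)M(Q)^q\le L^\varepsilon M(Q)^q .$$

Let $n$ be the least integer with $L^n>2\sqrt d\,T$. The cube centred at $0$ with diameter $L^nR$ contains every $\xi_j$. Subdividing it $n$ times gives cubes $Q$ of diameter $R$ with
$$\sum_QM(Q)^q\le L^{n\varepsilon}\le(2\sqrt d\,LT)^\varepsilon .$$
Each of these cubes contains $\xi_j$ for at most $m$ indices, and $\xi_j\in Q$ implies $f_j\in W(Q)$ by (4). ∎

**Remark.** Take $F=1$, $R=1$ and $f_j=e_{\xi_j}$, with the $\xi_j$ more than $1$ apart. It follows that $\{|\xi|\le T:|\int e_\xi\,d\nu|>T^{-\varepsilon/q}\}$ can be covered by $CT^{2\varepsilon}$ closed unit balls. This is the flattening theorem as stated in [K1, Theorem 2.3].

## 3. Flat sets have small measure

The next lemma is a standard hole-filling argument. Put
$$\alpha=\frac{\log(1+5^{-d}\sigma)}{\log(2/\sigma)}\in(0,1).$$

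**Lemma 3.** *Let $0<\eta\le\rho\le1$, and let $Z\subset X$ be Borel. Suppose that for each $z\in Z$, the set $Z\cap B(z,2\rho)$ lies within distance $\eta$ of a hyperplane $H_z$. Then $\nu(Z)\le2(\eta/\rho)^\alpha$.*

*Proof.* Let $Z_s$ be the open $s$-neighbourhood of $Z$. Suppose that $s\le\rho$ and $s':=\sigma s/2\ge\eta$. Take a maximal $s/2$-separated set $\{z_i\}\subset Z$. The balls $B_i=B(z_i,s)$ cover $Z_{s'}$, lie in $Z_s$, and have multiplicity at most $5^d$.

Every point of $B_i\cap Z_{s'}$ is at distance less than $s'+\eta\le\sigma s$ from $H_{z_i}$. So (3) gives $\sigma\nu(B_i)\le\nu(B_i\setminus Z_{s'})$. Summing over $i$,
$$\sigma\,\nu(Z_{s'})\le5^d\big(\nu(Z_s)-\nu(Z_{s'})\big),\qquad\text{that is,}\qquad\nu(Z_{s'})\le(\sigma/2)^\alpha\,\nu(Z_s).$$
Iterate $k$ times from $s=\rho$, where $k\ge0$ is the largest integer with $(\sigma/2)^k\rho\ge\eta$. This gives
$$\nu(Z)\le(\sigma/2)^{k\alpha}\le(2/\sigma)^\alpha(\eta/\rho)^\alpha\le2(\eta/\rho)^\alpha.\qquad∎$$

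## 4. The group in Euclidean coordinates

If $\Lambda=S^d$, then $\Gamma$ is cocompact and $\mu$ is normalized surface measure. One integration by parts then proves the Theorem with $\kappa=1$. From now on, $\Lambda\ne S^d$.

The group acts properly discontinuously on $S^d\setminus\Lambda$, and the fixed set of each nontrivial element is nowhere dense. So there is an open spherical cap $U\subset S^d\setminus\Lambda$ whose translates $\gamma U$, $\gamma\in\Gamma$, are pairwise disjoint. Let $\Pi$ be stereographic projection from the centre of $U$, scaled so that $U$ becomes $\{|x|>1/2\}\cup\{\infty\}$. We transport $\Gamma$ and $\Lambda$ by $\Pi$ and keep their names.

Let $\nu$ be the probability measure proportional to $\Pi_*(|\Pi'|^\delta\mu)$. By the chain rule, $\nu$ satisfies (1) with Euclidean derivatives. It also satisfies (2), and hence $\nu(B)\lesssim s^\delta$ for every ball $B\subset\mathbb R^d$ of any radius $s$. The smooth density can be absorbed into $\psi$. It therefore suffices to prove the Theorem for $\nu$ and functions $\varphi,\psi$ on $\mathbb R^d$.

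For $\gamma\ne1$, put $\gamma^+=\gamma(\infty)$ and $\gamma^-=\gamma^{-1}(\infty)$. These points lie outside $\Lambda$. Both they and $\Lambda$ lie in $\{|x|\le1/2\}$, a set of diameter $1$. A Möbius map fixing $\infty$ is a similarity, so
$$\gamma x=\gamma^++r_\gamma O_\gamma\frac{x-\gamma^-}{|x-\gamma^-|^2},\qquad|\gamma'(x)|=\frac{r_\gamma}{|x-\gamma^-|^2},\tag{8}$$
with $r_\gamma>0$ and $O_\gamma$ orthogonal. The same formula gives the action on the upper half-space, with $O_\gamma$ fixing the vertical direction. From (8),
$$|\gamma x-\gamma^+|\,|x-\gamma^-|=r_\gamma,\qquad\text{and hence}\qquad r_{\gamma^{-1}}=r_\gamma.\tag{9}$$

**Lemma 4.** *The measure $\nu$ is $\sigma$-spread for some $\sigma>0$. Moreover, there is $K\ge1$ such that, for all small $r>0$, the set $\Gamma_r=\{\gamma\ne1:r/K\le r_\gamma\le Kr\}$ has the following properties.*

*(a) The balls $B(\gamma^+,Kr)$, $\gamma\in\Gamma_r$, cover $\Lambda$, and their centres are $r/K$-separated.*

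*(b) A ball of radius $s\ge r$ contains $\gamma^-$ for $O((s/r)^\delta)$ elements $\gamma\in\Gamma_r$. In particular, $\#\Gamma_r\lesssim r^{-\delta}$.*

*Proof.* **Part (a).** Let $z\in\Lambda$, and choose $z'\in\Lambda$ with $|z-z'|\ge\frac12\operatorname{diam}\Lambda$. For small $r$, the point $(z,r)$ of the upper half-space is within hyperbolic distance $1$ of the geodesic from $z$ to $z'$. By convex cocompactness, it is within bounded distance of some $\gamma o$, where $o=(0,1)$. As $r$ is small, $\gamma\ne1$.

By (8), the point $\gamma o$ has height comparable to $r_\gamma$, and $|\gamma o-\gamma^+|\le r_\gamma$. Thus $r_\gamma\asymp r$ and $|z-\gamma^+|\lesssim r$. This fixes $K$ and gives the covering. By (9), $B(\gamma^+,r_\gamma)\subset\gamma U$ for every $\gamma\neq1$. These balls are therefore disjoint, which gives the separation.

**The use of Zariski density.** We claim that there is $c_0>0$ such that, for every $\gamma\ne1$ and every hyperplane $H$,
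$$\text{some }y\in\Lambda\text{ satisfies }\quad|y-\gamma^+|\le r_\gamma/c_0,\qquad\operatorname{dist}(y,H)\ge c_0r_\gamma.\tag{10}$$

The set $\Lambda$ lies in no sphere or hyperplane. Otherwise the corresponding null lines in $\mathbb R^{d+1,1}$ would span a proper $\Gamma$-invariant subspace, contrary to Zariski density. So $\max_\Lambda|p|$ is a norm on the finite-dimensional space of polynomials spanned by $1,x_1,\dots,x_d,|x|^2$.

Write $H=\{y:\langle y-\gamma^+,O_\gamma v\rangle=tr_\gamma\}$ with $|v|=1$, and put
$$p(x)=\langle x-\gamma^-,v\rangle-t|x-\gamma^-|^2 .$$
We have $|\nabla p(\gamma^-)|=1$ and $\nabla^2p=-2t\,\mathrm{Id}$. By equivalence of norms, some $x\in\Lambda$ satisfies $|p(x)|\ge c_0(1+|t|)$, with $c_0$ depending only on $\Lambda$. Since $|p(x)|\le(1+|t|)|x-\gamma^-|$, we get $|x-\gamma^-|\ge c_0$. Also $\operatorname{dist}(\gamma x,H)=r_\gamma|p(x)|/|x-\gamma^-|^2$ by (8). So $y=\gamma x$ satisfies (10).

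**The measure is spread.** Given $z,s,H$ as in (3), apply (a) with $r$ a small constant multiple of $s$, and then apply (10). We obtain $y\in\Lambda\cap B(z,s/2)$ with $\operatorname{dist}(y,H)\ge2c_1s$, for a constant $0<c_1\le1/2$. The ball $B(y,c_1s)$ lies in $B(z,s)$ and is at distance at least $c_1s$ from $H$. By (2), it carries a fixed proportion of $\nu(B(z,s))$.

**Part (b).** By (10) and (2), for a large constant $C$ the balls $B(\gamma^+,Cr)$, $\gamma\in\Gamma_r$, have measure $\gtrsim r^\delta$. By (a), they have bounded multiplicity. Those centred in a given ball of radius $s$ lie in a ball of measure $O(s^\delta)$. This proves (b) with $\gamma^+$ in place of $\gamma^-$. Finally, $\gamma\mapsto\gamma^{-1}$ preserves $\Gamma_r$ and exchanges $\gamma^+$ and $\gamma^-$. ∎

Lemma 3 with $Z=\Lambda\cap B(z,\eta)$, $z\in\Lambda$, and $\rho=1$ now gives $\eta^\delta\lesssim\eta^\alpha$ for all small $\eta$. Hence $\alpha\le\delta$.

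## 5. Proof of the Theorem

Absorb $2\pi$ and the sign of $\lambda$ into $\varphi$. Implied constants may now depend on $A$, $a$ and $\Gamma$. We may assume that $\lambda$ is large in terms of these. Put
$$r=\lambda^{-1/3},\qquad I=\int e^{i\lambda\varphi}\psi\,d\nu .$$

### Step 1. Write $I$ as an average over the group

For $\gamma\in\Gamma_r$, define functions on $\Lambda$ by
$$w_\gamma(y)=\max\Big(0,\,2-\frac{|y-\gamma^+|}{Kr}\Big),\qquad\chi_\gamma=\frac{w_\gamma}{\sum_{\tilde\gamma\in\Gamma_r}w_{\tilde\gamma}}.$$
By Lemma 4(a), the $\chi_\gamma$ form a partition of unity and are $O(1/r)$-Lipschitz. Let $G$ be the set of $\gamma\in\Gamma_r$ with $\chi_\gamma\psi\not\equiv0$. For $\gamma\in G$ we have $|\nabla\varphi(\gamma^+)|\ge a-O(r)\ge a/2$.

Applying (1) to each piece gives
$$I=r^\delta\sum_{\gamma\in G}\int b_\gamma e^{i\Phi_\gamma}\,d\nu,\qquad\Phi_\gamma=\lambda\,\varphi\circ\gamma,\qquad b_\gamma=\big((\chi_\gamma\psi)\circ\gamma\big)\,\big(|\gamma'|/r\big)^\delta.\tag{11}$$

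Put $c=1/(6K^2)$ and $\Lambda_\gamma=\{x\in\Lambda:|x-\gamma^-|\ge2c\}$. By (9), $b_\gamma(y)=0$ when $|y-\gamma^-|\le3c$. So if $x\in\Lambda\setminus\Lambda_\gamma$, then $b_\gamma$ vanishes on $\Lambda\cap B(x,c)$.

If instead $x\in\Lambda_\gamma$, then (8) shows that $\gamma-\gamma^+$ and its first two derivatives are $O(r)$ on $B(x,c)$. Hence
$$|b_\gamma|+\operatorname{Lip}(b_\gamma)\lesssim1\ \text{ on }\Lambda\cap B(x,c),\qquad|\nabla^2\Phi_\gamma|\lesssim\lambda r=r^{-2}\ \text{ on }B(x,c).\tag{12}$$

For $x\in\Lambda_\gamma$, define the local frequency $\xi_\gamma(x)=\nabla\Phi_\gamma(x)$. Since $\gamma$ is conformal,
$$|\xi_\gamma(x)|=\lambda\,|\nabla\varphi(\gamma x)|\,|\gamma'(x)|=\frac{\lambda r_\gamma|\nabla\varphi(\gamma^+)|}{|x-\gamma^-|^2}\,\big(1+O(r)\big)\asymp r^{-2}.\tag{13}$$

### Step 2. The local frequencies rarely collide

For $\gamma_1,\gamma_2\in G$, let
$$Z(\gamma_1,\gamma_2)=\{x\in\Lambda_{\gamma_1}\cap\Lambda_{\gamma_2}:\ |\xi_{\gamma_1}(x)-\xi_{\gamma_2}(x)|\le1/r\}.$$
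Let $P(x)$ be the number of pairs $(\gamma_1,\gamma_2)\in G^2$ with $x\in Z(\gamma_1,\gamma_2)$. We claim that
$$\int P\,d\nu=\sum_{\gamma_1,\gamma_2\in G}\nu\big(Z(\gamma_1,\gamma_2)\big)\lesssim r^{-2\delta+\alpha/4}.\tag{14}$$

By Lemma 4(b), only $O(r^{-2\delta+\delta/4})$ pairs have $|\gamma_1^--\gamma_2^-|<r^{1/4}$. Their contribution is acceptable because $\alpha\le\delta$.

Fix any other pair, write $Z=Z(\gamma_1,\gamma_2)$, and put
$$\ell(x)=\log|x-\gamma_1^-|-\log|x-\gamma_2^-| .$$
On $Z$, the ratio $|\xi_{\gamma_1}|/|\xi_{\gamma_2}|$ is $1+O(r)$. So, by (13), $\ell$ is constant on $Z$ up to $O(r)$. For $z\in Z$ we have $|\nabla^2\ell|\lesssim1$ on $B(z,c)$, and
$$|\nabla\ell(z)|=\left|\frac{z-\gamma_1^-}{|z-\gamma_1^-|^2}-\frac{z-\gamma_2^-}{|z-\gamma_2^-|^2}\right|=\frac{|\gamma_1^--\gamma_2^-|}{|z-\gamma_1^-|\,|z-\gamma_2^-|}\ge r^{1/4}.$$
Taylor's formula gives $|\langle\nabla\ell(z),y-z\rangle|\lesssim r$ for all $y\in Z\cap B(z,2r^{1/2})$. This set therefore lies within $O(r^{3/4})$ of a hyperplane. Lemma 3 with $\rho=r^{1/2}$ yields $\nu(Z)\lesssim r^{\alpha/4}$. There are $O(r^{-2\delta})$ pairs in all, so (14) follows.

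### Step 3. Apply Proposition 2 on balls of radius $r$

For $x,y\in\Lambda$, put
$$k_x(y)=\frac{\mathbf 1_{\{|x-y|<r\}}}{\nu(B(y,r))}.$$
Then $\int k_x(y)\,d\nu(x)=1$, and $\|k_x\|\lesssim r^{-\delta/2}$ by (2). By (11) and Fubini's theorem,
$$I=\int J(x)\,d\nu(x),\qquad J(x)=r^\delta\sum_{\gamma\in G:\ x\in\Lambda_\gamma}\ \int b_\gamma e^{i\Phi_\gamma}k_x\,d\nu .$$
The terms with $x\notin\Lambda_\gamma$ are omitted because they vanish.

Fix $x\in\Lambda$. Let $\omega:\mathbb R^d\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $B(x,r)$, and zero outside $B=B(x,2r)$. For each $\gamma$ in the sum, put $f_\gamma=\omega\,b_\gamma e^{i\Phi_\gamma}$.

By (12), the function $y\mapsto\Phi_\gamma(y)-\langle\xi_\gamma(x),y\rangle$ has gradient $O(1/r)$ on $B$. Thus $f_\gamma e_{-\xi_\gamma(x)}$ is bounded by $O(1)$, is $O(1/r)$-Lipschitz on $\Lambda$, and vanishes outside $B$. It therefore has a slope $Cr^{-1}\mathbf 1_B$. Since $\nu(B)\lesssim r^\delta$, there is a constant $c'>0$ such that
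$$c'\,r^{-\delta/2}f_\gamma\in W\big(\xi_\gamma(x),1/r\big).$$

If $m$ of the frequencies $\xi_\gamma(x)$ lie in a set of diameter at most $1/r$, then $m^2\le P(x)$. By (13), we may apply Proposition 2 with
$$R=1/r,\qquad T\asymp1/r,\qquad F=r^{\delta/2}k_x,\qquad\varepsilon=\alpha/16 .$$
Together with Hölder's inequality and $\#G\lesssim r^{-\delta}$, it gives
$$|J(x)|^q\lesssim r^\delta\sum_\gamma\Big|\int f_\gamma k_x\,d\nu\Big|^q\lesssim r^{\delta-\varepsilon}P(x)^{1/2}.$$
Finally, by Jensen's inequality and (14),
$$|I|^{2q}\le\int|J|^{2q}\,d\nu\lesssim r^{2\delta-2\varepsilon}\int P\,d\nu\lesssim r^{\alpha/8}=\lambda^{-\alpha/24}.$$
This proves the Theorem with $\kappa=\alpha/(48q)$. ∎

**The exponent.** Up to constants depending only on $d$, we have $\theta\asymp\sigma^3$ and $\alpha\asymp\sigma/\log(2/\sigma)$. By (6), $q\asymp\sigma^{-4}\log^2(2/\sigma)$. Hence
$$\kappa\asymp\frac{\sigma^5}{\log^3(2/\sigma)}\gtrsim\sigma^6 .$$
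A finite-index subgroup of $\Gamma$ has the same measure, so the same exponent serves for all finite covers, as in [K1, Remark 1.2].
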